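# Exact vortex-lattice ground states of rapidly rotating quantum ferrofluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortex lattice of a rapidly rotating dipolar Bose-Einstein condensate is usually found by comparing trial lattices or by numerical relaxation. Here we determine the exact mean-field ground state in the lowest Landau level, allowing a period cell of any shape with any number of vortices. The result holds for every polarisation angle and layer thickness, provided that the effective contact coupling exceeds a fixed multiple of $|C_{\rm dd}|\,l_z/(l_z+l_\perp)$. In a thin layer this excludes only a narrow strip next to the phonon instability. For dipoles along the rotation axis the ground state is the triangular lattice. For tilted dipoles it is a unique centred-rectangular lattice, which for $C_{\rm dd}>0$ has its densest vortex rows locked to the polarisation. The distortion is of first order in the anisotropy and the locking energy is of third order. The proof builds on the recent sharp Gaussian bounds for the triangular lattice.

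## 1. Introduction

A rapidly rotating Bose-Einstein condensate (BEC) carries its angular momentum in an array of quantised vortices. With contact interactions the array is triangular, but other arrangements lie within a few percent in energy. The long-range, anisotropic forces in a quantum ferrofluid can therefore reorganise it, and vortex stripes have been observed in dysprosium [1].

For dipoles along the rotation axis, Cooper *et al.* [2] and Zhang and Zhai [3] predicted transitions out of the triangular phase in the lowest Landau level (LLL). Martin *et al.* [4] located triangular, square, rectangular and collapsed phases by minimising numerically over lattices with one vortex per cell. For tilted dipoles they compared the triangular and square lattices at two parameter values, and found no dependence on the orientation of the lattice. Trapped gases with tilted dipoles have also been simulated [5–7]. None of these calculations excludes a lower-energy state with a larger unit cell.

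Even for contact interactions this possibility was excluded only recently. Di Fratta and Slastikov [8] and Cheng [9] proved that the triangular lattice is a global minimiser, using the Gaussian bounds constructed by OpenAI [10]. Cheng also obtained stability estimates for fields on a fixed cell and for isotropic correlations on all cells. Crystallisation in a trapped contact gas is proved in [11]. These results do not decide the case of tilted dipoles, where the interaction is anisotropic and the equilateral lattice is not even stationary.

Here we find the global ground state for arbitrary tilt. Section 2 sets out the model and the result. Section 3 shows that the excess contact energy of any state bounds its mean-square local distance from a triangular lattice, uniformly in the cell. Section 4 uses this to evaluate a weak non-local interaction in an arbitrary state. Section 5 treats perpendicular and then tilted dipoles, and Section 6 gives a summary and outlook.

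## 2. Rotating Quantum Ferrofluids: Theory and Main Result

### 2.1 States in the lowest Landau level

We consider the uniform system and measure lengths in units of $\sqrt\pi\,l_\perp$, with $l_\perp=\sqrt{\hbar/m\Omega}$. There is then one vortex per unit area. A point $x\in\mathbb R^2$ is identified with $z\in\mathbb C$, and $a\wedge x={\rm Im}(\bar az)$. An LLL field is $\psi=f(z)e^{-\pi|z|^2/2}$ with $f$ entire, and its density is $\rho=|\psi|^2$. The magnetic translations are

$$T_a\psi(x)=e^{i\pi a\wedge x}\psi(x-a),\qquad T_aT_b=e^{i\pi a\wedge b}T_{a+b}.\tag{1}$$

A *periodic state* is an LLL field that is an eigenfunction of $T_a$ for all $a$ in some lattice $L$. We normalise it by $\langle\rho\rangle=1$, where $\langle\cdot\rangle$ is the spatial average. The cell area of $L$ is an integer $N$, the number of vortices per cell. If $N=1$ we call $\psi$ a *Bravais state*, and its vortices form a translate of $L$.

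We use the plane waves $e_q(x)=e^{2\pi iq\wedge x}$, whose wavevector is perpendicular to $q$, and write

$$X=\pi|q|^2,\qquad Y=\pi(q_1^2-q_2^2)=X\cos2\varphi,\qquad G=e^{-X}.$$

For an LLL field $u$, the projection of $\bar e_qu$ onto the LLL is $G(q)^{1/2}T_{-q}u$. The Fourier coefficients of the density therefore satisfy $|\rho_q|^2=G(q)\mu_\psi(\{q\})$, where

$$\mu_\psi=\sum_{q\in L/N}|\langle\bar\psi\,T_q\psi\rangle|^2\,\delta_q .$$

This measure has three known properties.

**(P1)** Its weights are at most one, and the weight at the origin is one. For radial Schwartz functions, $\int\phi\,d\mu_\psi=\int\hat\phi\,d\mu_\psi$ [9, Section 2.2 and Proposition 4.5].

**(P2)** For a lattice $\Lambda$ of unit cell area, $\mu_\psi=\sum_{v\in\Lambda}\delta_v$ exactly when $\psi$ is a Bravais state of $\Lambda$. This is the equality case of the Cauchy–Schwarz inequality.

**(P3)** For each $A\in SL_2(\mathbb R)$ there is a periodic state $\psi'$ with $\int\phi\,d\mu_\psi=\int\phi\circ A\,d\mu_{\psi'}$ for all $\phi$.

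To see (P3), consider the $N$-dimensional spaces of fields with periods $L$ and $A^{-1}L$ and corresponding eigenvalues. By (1), the operators $T_q$ on the first and $T_{A^{-1}q}$ on the second, for $q\in L/N$, obey the same relations. They are unitarily equivalent by the finite Stone–von Neumann theorem [12]. This is the freedom of guiding-centre metric familiar from quantum Hall physics [13].

### 2.2 The interaction energy

The dipoles are fixed in the rotating frame. They make an angle $\alpha\in[0,\pi/2]$ with the rotation axis and lean towards the $x_1$-axis. Averaging over an axial Gaussian state of width $l_z$ gives the quasi-two-dimensional interaction [4,14]

$$\sqrt{2\pi}\,l_z\tilde U=g_{\rm eff}-C_{\rm dd}\sqrt\pi\,\tilde q\,e^{\tilde q^2}{\rm erfc}(\tilde q)\left(\cos^2\alpha-\sin^2\alpha\,\sin^2\varphi\right).\tag{2}$$

Here $g_{\rm eff}=g+\frac13C_{\rm dd}(3\cos^2\alpha-1)$, $\tilde q=\ell\sqrt{2X}$ and $\ell=l_z/l_\perp$. As usual, $g$ and $C_{\rm dd}$ are the contact and dipolar couplings and $\varepsilon_{\rm dd}=C_{\rm dd}/3g$. We assume $g_{\rm eff}>0$, which is the condition for phonon stability, and define

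$$\lambda=\sqrt{2\pi}\,\frac{\ell}{1+\ell}\,\frac{C_{\rm dd}}{g_{\rm eff}},\qquad\lambda'=\frac\lambda2(3\cos^2\alpha-1),\qquad\epsilon=\frac\lambda2\sin^2\alpha .$$

At fixed mean density the kinetic energy is constant. The interaction energy per unit area is a positive multiple of

$$\mathcal E(\psi)=\int p\,d\mu_\psi,\qquad p(q)=e^{-X}-w(X)\,(\lambda'X+\epsilon Y),\tag{3}$$

where $p(0)=1$ and

$$w(X)=(1+\ell)\frac{e^{-X}}{\sqrt X}\,e^{\tilde q^2}{\rm erfc}(\tilde q)=\int_1^\infty e^{-\beta X}d\omega(\beta),\qquad d\omega=\frac{(1+\ell)\,d\beta}{\sqrt{\pi(\beta-1+2\ell^2)}}.\tag{4}$$

The density of $\omega$ lies between fixed multiples of $\beta^{-1/2}$ and $1+(\beta-1)^{-1/2}$. This makes all estimates below uniform in $\ell$. For a Bravais state, $\mathcal E=\sum_{v\in\Lambda}p(v)$, which is the functional of [3,4] in the limit of many vortices.

### 2.3 The ground state

Let $\Lambda_0$ be the triangular lattice of unit cell area with a shortest vector along the $x_1$-axis. Put $\Lambda_\zeta=e^{i\zeta}\Lambda_0$ and $A_t={\rm diag}(e^{-t/2},e^{t/2})$. A primed sum runs over the non-zero points of $\Lambda_0$.

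**Theorem.** *There is an absolute constant $\lambda_0>0$ such that the following holds for every $\ell>0$. In each case $\mathcal E$ is minimised over all periodic states, with $L$ and $N$ arbitrary.*

*(a) Let $\alpha=0$, and suppose either that $|\lambda|\le\lambda_0$, or that $g>0$ and $0\le\varepsilon_{\rm dd}\le1$. The minimisers are exactly the Bravais states of the lattices $\Lambda_\zeta$.*

*(b) Let $\alpha>0$ and $0<\lambda\le\lambda_0$. The minimisers are exactly the Bravais states of $A_{t_*}\Lambda_0$. Here $t_*$ is the unique critical point near zero of $t\mapsto\sum'p(A_tv)$, and*

$$t_*=r|\epsilon|\,[1+O(\lambda)],\qquad r=-\frac{\sum'(2Xw+X^2w')}{\sum'(X^2-2X)e^{-X}}>0 .\tag{5}$$

*For $-\lambda_0\le\lambda<0$ the same holds with the two coordinate axes exchanged.*

The condition $|\lambda|\le\lambda_0$ does not require weak dipoles, because $\lambda$ contains the factor $\ell$. For example, it holds for a purely dipolar gas at any fixed angle below the magic angle once the layer is thin enough.

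Below, $C$ and $O(\cdot)$ involve constants independent of the state, the cell and the physical parameters. We write $[y]=1+|y|$, and $B(x,R)$ for the disc of centre $x$ and radius $R$.

## 3. Rigidity of the Non-Dipolar Vortex Lattice

The excess contact energy of a periodic state is

$$\Delta=\langle\rho^2\rangle-\sum_{v\in\Lambda_0}G(v).$$

### 3.1 The Gaussian bounds

Regard radial functions as functions of $s=\sqrt3|q|^2/2$, and put $h=17/50$. Let $\mathcal N$ be the set of positive integers congruent modulo 36 to an element of

$$I=\{0,1,3,4,7,9,12,13,16,19,21,25,27,28,31\}.$$

It contains the value of $s$ at every non-zero point of $\Lambda_0$. We take two results from the literature.

**(G1)** [10, Theorem 1.2 and Section 3]. For each $\beta\ge1$ there is a real radial Schwartz function $f_\beta$ such that $G^\beta-f_\beta$ and $\hat f_\beta$ are non-negative and vanish, with their first derivatives, on $\mathcal N$. It has the form $U_1+\hat U_2$. Each $U_i$ is an integral of $e^{i\pi\tau s}$ against a finite measure on the set $|{\rm Re}\,\tau|\le5/6$, ${\rm Im}\,\tau\in\{17/50,27/50\}$.

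**(G2)** [9, Proposition 4.3, derived there from the estimates of [10]]. For some $a_0>0$, both $G-f_1$ and $\hat f_1$ are at least $a_0e^{-\pi hs}\,{\rm dist}(s,\mathcal N)^2$.

We also use the Gaussian transform

$$\widehat{e^{i\pi\tau s}}=\frac{2i}{\sqrt3\,\tau}\,e^{-4i\pi s/(3\tau)} .\tag{6}$$

For $\tau$ as in (G1) we have $4\,{\rm Im}\,\tau/(3|\tau|^2)>0.55$. Hence (6) and its derivatives are $O(e^{-0.55\pi s})$.

### 3.2 Isotropic observables

For radial $\phi$ put $\nu(\phi)=\int\phi\,d\mu_\psi-\sum_{v\in\Lambda_0}\phi(v)$, so that $\Delta=\nu(G)$. Let $\mathcal X$ be the Banach space of profiles with $e^{\pi s/2}\phi\in C_0^2[0,\infty)$. The following lemma extends [9, Theorem 6.4], which treats compactly supported $\phi$.

**Lemma 1.** *For $\beta\ge1$ we have $\nu(G^\beta)\ge0$. For $\phi\in\mathcal X$ we have $|\nu(\phi)|\le C\Delta\|\phi\|_{\mathcal X}$. Moreover,*

$$\mu_\psi(\{0<|q|\le\tfrac12\})\le C\Delta.\tag{7}$$

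*Proof.* By (P1), $\nu(\phi)=\nu(\hat\phi)$, and the origin does not contribute to $\nu$. Thus

$$\nu(G^\beta)=\int_{q\ne0}(G^\beta-f_\beta+\hat f_\beta)\,d\mu_\psi\ge0 .$$

For $\beta=1$, (G2) gives $\int_{q\ne0}e^{-\pi hs}{\rm dist}(s,\mathcal N)^2d\mu_\psi\le C\Delta$. This implies (7). By Taylor's theorem it also implies

$$|\nu(\phi)|\le C\Delta\,\sup|(e^{\pi hs}\phi)''|\qquad\text{if }\phi=\phi'=0\text{ on }\mathcal N.\tag{8}$$

By (G1) and (6), the supremum is finite for $G^\beta-f_\beta$ and for $\hat f_\beta$. Hence $\nu(G^\beta)\le C_\beta\Delta$.

These Gaussians span a dense subspace of $\mathcal X$. Indeed, $(1-\partial_s)^2$ is an isomorphism from $C_0^2[0,\infty)$ to $C_0[0,\infty)$ that rescales each decaying exponential, so the Stone–Weierstrass theorem applies.

Now let $\|\phi\|_{\mathcal X}\le1$. Using the interpolation functions of [10], set

$$u(s)=e^{-\pi hs}\prod_{a\in I}\sin^2\frac{\pi(s-a)}{36}\;\sum_{n\in\mathcal N}\left(\frac{c_n}{(s-n)^2}+\frac{c_n'}{s-n}\right).$$

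Choose the coefficients so that $u=\phi$ and $u'=\phi'$ on $\mathcal N$. The equations at different nodes are uncoupled and give $c_n,c_n'=O(e^{-\pi(1/2-h)n})$. The sine product is periodic and has exponential type $5\pi/6$. The Paley–Wiener theorem therefore gives

$$u=\int_{-5/6}^{5/6}\gamma(t)\,e^{i\pi(t+ih)s}\,dt,\qquad\|\gamma\|_{L^1}\le C.$$

It follows from (8) that $\nu(\phi)=\nu(u)+O(\Delta)=\nu(\hat u)+O(\Delta)$.

By (6) and the Arzelà–Ascoli theorem, all the functions $\hat u$ lie in one compact subset of $\mathcal X$. Each is therefore within distance $\frac12$ of a member of a fixed finite list of linear combinations of Gaussians. The norm of $\nu$ on $\mathcal X$, which is finite by (P1), thus satisfies $\|\nu\|\le C\Delta+\frac12\|\nu\|$. ∎

### 3.3 Local equations for the triangular lattice

Let $\sigma$ be the Weierstrass sigma function of $\Lambda_0$. A constant multiple of $\sigma(z)e^{-\pi|z|^2/2}$ is a Bravais state. Its images under phase changes, magnetic translations and rotations form the set $\mathcal M$ of triangular Bravais states.

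The stabiliser of this action is discrete and cocompact. Hence $\mathcal M$ is a compact four-dimensional manifold, embedded in $L^2$ of any disc by analyticity. At $\Psi=fe^{-\pi|z|^2/2}\in\mathcal M$, a tangent vector $\xi$ has entire factor

$$ic_0f+(\pi\bar azf-af')+ic_1zf',\qquad c_0,c_1\in\mathbb R,\ a\in\mathbb C.\tag{9}$$

We have $\bar ff'e^{-\pi|z|^2}=(\partial_z+\pi\bar z)|\Psi|^2$. Therefore $\bar\Psi\xi$ is a polynomial of degree at most two whose coefficients have the periodicity of $|\Psi|^2$.

Derivatives of $\Psi(y)$ of order $j$ with respect to the four parameters are $O([y]^{2j})$. Suppose that $\Psi,\Psi'\in\mathcal M$ are at distance $\eta$ in $L^2(B(x,1))$. Their orientations then differ by $O(\eta)$ modulo $\pi/3$. Translating $x$ to the origin and applying Taylor's theorem gives a tangent vector $\xi$ at $\Psi$ with

$$|\Psi'-\Psi|(y)\le C\eta[y-x]^2,\qquad|\Psi'-\Psi-\xi|(y)\le C\eta^2[y-x]^4.\tag{10}$$

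Fix a radial Schwartz function $k\ge0$ with $\int k=1$, positive for $|x|\le3$, and with $\hat k$ supported in $|q|\le\frac14$. The normalised square of the transform of a narrow bump will do. Define also

$$P=(ff''''-4f'f'''+3f''^2)\,e^{-\pi|z|^2}.$$

This is the expression in the classical bilinear equation for $\sigma$ [15]. Physically, it is the amplitude for two atoms to have relative angular momentum four. Under $T_a$ its modulus is simply translated.

**Lemma 2.** *(i) An LLL field of polynomial growth satisfies $P=0$ and $k*\rho=1$ if and only if it belongs to $\mathcal M$.*

*(ii) An LLL field $u$ of polynomial growth that satisfies the linearisation of these equations at $\Psi\in\mathcal M$ is tangent to $\mathcal M$.*

*Proof.* (i) In terms of $y=-(\log f)''$, the equation $P=0$ reads $y''=6y^2$. Its solutions are $0$, $(z-z_0)^{-2}$ and $\wp(z-z_0)$ with invariant $g_2=0$. The condition $g_2=0$ means that the period lattice is triangular.

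The first two solutions give densities that decay at infinity, contrary to $k*\rho=1$. For the third, let $a$ be the cell area. Then $\rho$ is a periodic function times $\exp[\pi(a^{-1}-1)|z|^2+\text{linear terms}]$. Since $\rho$ neither decays nor grows exponentially, $a=1$ and the linear terms vanish. Finally, $k*\rho=1$ fixes the normalisation. The converse holds because $\hat k$ vanishes at every non-zero lattice point.

(ii) By symmetry we may take $f\propto\sigma$. The linearisation of $P=0$ is a linear ordinary differential equation of fourth order. The symmetries $f(z)\mapsto e^{az+b}f(cz+d)$ supply four independent solutions, $\sigma$, $z\sigma$, $\sigma'$ and $z\sigma'$, so these span all solutions.

After subtracting a vector (9), the entire factor of $u$ is $(a+bz)f+czf'$ with $a$ and $c$ real. Then

$${\rm Re}(\bar\Psi u)=\left(a+{\rm Re}(bz)+\pi c|z|^2\right)|\Psi|^2+\tfrac c2\,x\cdot\nabla|\Psi|^2 .$$

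Convolution with $k$ removes the non-zero lattice frequencies. The second linearised equation is thus $k*(a+{\rm Re}(bz)+\pi c|z|^2)=0$, which forces $a=b=c=0$. ∎

The excess energy controls the failure of both equations. Treating $z$ and $\bar z$ as independent variables, we have

$$f(z+a)f(z-a)\bar f(\bar z+b)\bar f(\bar z-b)e^{-2\pi|z|^2}=e^{2\pi ab}\rho(z+a,\bar z+b)\,\rho(z-a,\bar z-b).$$

The average of the right side is $\sum_q|\rho_q|^2e^{2\pi(ab+\bar qa-qb)}$. Comparing coefficients of $a^4b^4$ gives

$$\langle|P|^2\rangle=6(2\pi)^4\int L_4(2X)e^{-X}d\mu_\psi,$$

where $L_4$ is the Laguerre polynomial. The integrand belongs to $\mathcal X$, and the integral vanishes on $\mathcal M$. Lemma 1 and Parseval's identity now give

$$\langle|P|^2\rangle+\langle(k*\rho-1)^2\rangle\le C\Delta.\tag{11}$$

### 3.4 Local distance from a triangular lattice

For a bounded LLL field define

$$d(x)=\min_{\Psi\in\mathcal M}\|\psi-\Psi\|_{L^2(B(x,2))},\qquad d_*(x)=\sup_{n\in\mathbb Z^2}[n]^{-2}d(x+n).$$

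Let $\Psi_x$ be a minimiser and $\zeta_x$ its orientation modulo $\pi/3$. For a periodic state we choose $\Psi_x$ measurably on one cell and extend it by the magnetic periodicity of $\psi$.

At points a unit distance apart, $\|\Psi_x-\Psi_{x'}\|_{L^2(B(x,1))}\le d(x)+d(x')$. Join $x$ to a point within unit distance of $y$ by a shortest path in $x+\mathbb Z^2$. Applying (10) at each step, and the mean value inequality at the last point, gives

$$|\psi(y)-\Psi_x(y)|\le C[y-x]^5d_*(x).\tag{12}$$

**Proposition 3.** *Every periodic state satisfies $\langle d_*^2+d_*^4\rangle\le C\Delta$. In particular, $\Delta=0$ only on $\mathcal M$.*

*Proof.* Let $H(x)^2=\int_{B(x,1)}\left(|P|^2+(k*\rho-1)^2\right)$, so that $\langle H^2\rangle\le C\Delta$ by (11). The positivity of $k$ gives

$$d(x)^2\le C\Big(1+\int_{B(x,2)}\rho\Big)\le C(1+H(x)).\tag{13}$$

We claim that for each $\eta>0$ there is a constant $C_\eta$ such that every bounded LLL field satisfies

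$$d(x)\le C_\eta H(x)+\eta\,d_*(x).\tag{14}$$

We argue by compactness and linearisation, as is customary for stability inequalities [16]. If (14) fails, there are fields $\psi_j$ whose values of $d$, $H$ and $d_*$ at $x=0$ satisfy $d_j>jH_j+\eta d_{*j}$. By (13) the $d_j$ are bounded, so $H_j\to0$.

Let $\Psi_j$ be the minimiser at the origin and put $u_j=(\psi_j-\Psi_j)/d_j$. By (12), $|u_j(y)|\le C[y]^5/\eta$. Along a subsequence, $d_j\to d_\infty$, $\Psi_j\to\Psi$ and $u_j\to u$ locally uniformly.

The limit $\Psi+d_\infty u$ satisfies $P=0$ and $k*\rho=1$ on the unit disc, and hence everywhere by analyticity. By Lemma 2(i) it lies in $\mathcal M$, so $d_\infty=0$. Since $H_j/d_j\to0$, the field $u$ satisfies the linearised equations, and by Lemma 2(ii) it is tangent to $\mathcal M$. However, each $u_j$ is a unit normal to $\mathcal M$ in $L^2(B(0,2))$, and so is $u$. This contradiction proves (14).

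For $j=2,4$ we have $\langle d_*^j\rangle\le\sum_n[n]^{-2j}\langle d^j\rangle\le C\langle d^j\rangle$. Squaring and averaging (14) with $\eta$ small therefore gives $\langle d^2\rangle\le C\Delta$. Finally, (13) implies $d^4\le C(d^2+H^2)$. ∎

## 4. The Energy of a Weak Non-Local Interaction

Proposition 3 alone determines a perturbing energy only to within $O(\Delta^{1/2})$, which is too coarse to identify an exact minimiser. We now show that most terms of this size are finite differences of periodic functions, and so average to zero.

Fix a sufficiently large integer $n_0$. For a real even function $R$, smooth away from the origin, put

$$\|R\|=\sup_{|q|\le1/2}|R|+\max_{|j|\le n_0}\,\sup_{|q|\ge1/4}e^{3X/4}|\partial^jR| .$$

Its lattice energy $E_R$ and its stress $S_R$, a linear form on traceless matrices $Z$, are

$$E_R(\zeta)=\sum_{v\in\Lambda_\zeta}R(v),\qquad S_R(\zeta)Z=\sum_{v\in\Lambda_\zeta\setminus0}\nabla R(v)\cdot Zv .$$

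**Proposition 4.** *For every periodic state and every constant $E_*$,*

$$\Big|\int R\,d\mu_\psi-\langle E_R(\zeta_x)\rangle\Big|\le C\|R\|\Delta+C\Delta^{1/2}\big\langle|S_R(\zeta_x)|^2+|E_R(\zeta_x)-E_*|^2\big\rangle^{1/2}.\tag{15}$$

The proof occupies the rest of this section.

### 4.1 A local energy density

Split off, with a smooth cutoff, a part of $R$ supported in $|q|<\frac12$. By (7) it contributes $R(0)+O(\|R\|\Delta)$ to the integral. It contributes $R(0)$ to $E_R$ and nothing to $S_R$. We may therefore assume that $R$ vanishes for $|q|\le\frac13$ and that $\|R\|=1$. By truncation and dominated convergence we may also assume compact support, since no constant below depends on the support.

Let $m=R/G$, and let $m(D)$ be the operator that multiplies $e_q$ by $m(q)$. Then

$$\int R\,d\mu_\psi=\langle Q\rangle,\qquad Q=k*\big(\rho\,m(D)\rho\big).$$

Although $m$ may be large at large $q$, it acts almost locally on products of LLL fields. A bounded LLL field has the expansion $u=\int u(a)\chi_a\,da$ in the coherent states $\chi_a=T_ae^{-\pi|z|^2/2}$. With $c=(a+b)/2$, a Gaussian integral gives

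$$|m(D)(\bar\chi_b\chi_a)(y)|=\Big|\int R(q)e^{X/2}e^{-\pi|q-a+b|^2/2}e_q(y-c)\,dq\Big|\le C[a-b]^{-n_0}[y-c]^{-n_0}.$$

The inequality follows by integration by parts, because $Re^{X/2}$ and its derivatives have Gaussian decay. Hence, if $|u_i(y)|\le K_i[y-x]^5$ for $i=1,2$, then

$$|m(D)(\bar u_1u_2)(y)|\le CK_1K_2[y-x]^{10}.\tag{16}$$

### 4.2 Expansion about the nearest lattice

Write $\mathcal O_2$ for any quantity bounded by $C(d_*(x)^2+d_*(x)^4)$. By Proposition 3 its average is $O(\Delta)$.

Fix $x$, and put $\Psi=\Psi_x$, $\zeta=\zeta_x$, $u=\psi-\Psi$, $\rho_0=|\Psi|^2$ and $F=\bar\Psi u$. Insert $\rho=\rho_0+2\,{\rm Re}\,F+|u|^2$ into $Q(x)$. The term independent of $u$ is $E_R(\zeta)$. By (12) and (16), the terms of degree two or more are $\mathcal O_2$. The linear term is

$$2\,{\rm Re}\;k*\big(F\,m(D)\rho_0+\rho_0\,m(D)F\big)(x).\tag{17}$$

To evaluate it, first take $u$ to be a coherent state. The projection formula of Section 2.1 gives $\hat F(q)=G(q)^{1/2}\int\overline{T_q\Psi}\,u$. For $v\in\Lambda_\zeta$ the field $\Psi$ is an eigenfunction of $T_v$, so (1) yields

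$$\hat F(v+\kappa)=\rho_{0,v}\,e^{-\pi\bar v\kappa}\hat F(\kappa).$$

Here $\bar v\kappa=v\cdot\kappa+i\,v\wedge\kappa$, and the Fourier coefficients of $\rho_0$ satisfy $|\rho_{0,v}|^2=G(v)$. Thus (17) equals $2\,{\rm Re}\,(\hat kM_\zeta)(D)F(x)$, where

$$M_\zeta(\kappa)=\sum_{v\in\Lambda_\zeta}G(v)\big(m(v)+m(v+\kappa)\big)e^{-\pi\bar v\kappa}.$$

By superposition this identity holds for all bounded LLL fields $u$.

The function $M_\zeta$ is even in $\kappa$. On $|\kappa|\le\frac14$ its derivatives in $\kappa$ and $\zeta$ up to order $n_0$ are uniformly bounded. Expanding at the origin and using $\nabla R=G(\nabla m-2\pi mv)$, we find

$$M_\zeta(0)=2E_R(\zeta),\qquad{\rm Im}\,M_\zeta(\kappa)=-\pi\sum_v(v\wedge\kappa)\,\kappa\cdot\nabla R(v)+O(|\kappa|^4).\tag{18}$$

The map $v\mapsto(v\wedge\kappa)\kappa$ is traceless. The quadratic form in (18) therefore has coefficients of size $O(|S_R(\zeta)|)$.

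We have $2\,{\rm Re}\,F=\rho-\rho_0-|u|^2$, and multipliers supported in $|\kappa|\le\frac14$ annihilate $\rho_0-1$. With $\phi_x={\rm Im}\,F={\rm Im}(\bar\Psi_x\psi)$, we obtain

$$Q(x)=E_R(\zeta_x)+(\hat k\,{\rm Re}M_{\zeta_x})(D)(\rho-1)(x)-2(\hat k\,{\rm Im}M_{\zeta_x})(D)\phi_x(x)+\mathcal O_2 .\tag{19}$$

Here and below, the subscript $x$ is held fixed while a multiplier acts.

### 4.3 Averaging the linear terms

The constant term of ${\rm Re}\,M$ contributes $2E_R(\zeta_x)(k*\rho-1)(x)$ to (19). Since $\langle k*\rho-1\rangle=0$, we may subtract $E_*$ from $E_R$ when averaging. The quadratic term of ${\rm Im}\,M$ contributes $O(|S_R(\zeta_x)|\,d_*(x))$, by (12). By (11), Proposition 3 and the Cauchy–Schwarz inequality, both averages are bounded by the last term of (15).

The remaining part of $\hat k\,{\rm Re}\,M$ vanishes at the origin, and that of $\hat k\,{\rm Im}\,M$ is $O(|\kappa|^4)$. Let $b_1,b_2$ be the coordinate unit vectors. The function $(e^{2\pi it}-1)/t$ has no zeros for $|t|<1$. Taylor's formula therefore writes each remainder as

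$$\sum_{j=1,2}\big(e^{2\pi i\kappa\wedge b_j}-1\big)N^j_\zeta(\kappa).$$

The $N^j_\zeta$ are supported in $|\kappa|\le\frac14$ and have uniformly bounded derivatives in $\kappa$ and $\zeta$ up to order $n_0-4$. For the imaginary part they are $O(|\kappa|^3)$.

Take one term of the imaginary part and drop the index $j$. Define the periodic function $J(x)=N_{\zeta_x}(D)\phi_x(x)$. The term to be averaged is

$$N_{\zeta_x}(D)\phi_x(x+b)-J(x).\tag{20}$$

We show that this equals $J(x+b)-J(x)+\mathcal O_2$.

First, $\zeta_{x+b}-\zeta_x=O(d_*(x))$. By (12), replacing $N_{\zeta_x}$ with $N_{\zeta_{x+b}}$ in the first term of (20) costs $\mathcal O_2$. Second, (10) and (12) give a tangent vector $\xi$ at $\Psi_x$ such that

$$\phi_{x+b}(y)-\phi_x(y)={\rm Im}(\bar\xi\Psi_x)(y)+O\big(d_*(x)^2[y-x]^7\big).$$

The first term on the right is a polynomial of degree at most two with periodic coefficients. Its non-zero lattice frequencies lie outside the support of $N$. Its zero-frequency part is annihilated because $N=O(|\kappa|^3)$. Replacing $\phi_x$ with $\phi_{x+b}$ therefore also costs $\mathcal O_2$.

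Since $J(x+b)-J(x)$ has zero average, the average of (20) is $O(\Delta)$.

The real part is treated in the same way, with $J(x)=N_{\zeta_x}(D)(\rho-1)(x)$. Only $\zeta_x$ has to be replaced. This costs $\mathcal O_2$, because these multipliers act on $\rho-1$ as they do on $\rho-\rho_0$. This proves Proposition 4. ∎

## 5. Ground States of the Quantum Ferrofluid

### 5.1 Dipoles along the rotation axis

For $\alpha=0$ the function $R=p-G$ is radial, and $\|R\|\le C|\lambda|$ by (4). Its lattice energy is independent of $\zeta$, and its stress vanishes by sixfold symmetry. Let $\mathcal E_\triangle$ be the energy of the triangular lattice. Proposition 4 gives

$$\mathcal E(\psi)-\mathcal E_\triangle\ge(1-C|\lambda|)\Delta .$$

Together with Proposition 3, this proves part (a) for small $|\lambda|$.

For the second range in part (a), integration by parts in (4) gives

$$g_{\rm eff}\,p=\Big(g-\frac{C_{\rm dd}}3\Big)G+\frac{C_{\rm dd}\,\ell}{\sqrt2}\int_1^\infty\frac{G^\beta\,d\beta}{(\beta-1+2\ell^2)^{3/2}} .$$

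If $g>0$ and $0\le\varepsilon_{\rm dd}\le1$, all the weights are non-negative. Lemma 1 then gives $\mathcal E(\psi)\ge\mathcal E_\triangle$. Equality forces $\Delta=0$: directly if $\varepsilon_{\rm dd}<1$, and by continuity of $\nu(G^\beta)$ at $\beta=1$ if $\varepsilon_{\rm dd}=1$. This completes part (a).

### 5.2 Tilted dipoles: distortion and orientation

A quarter turn changes the sign of $Y$, so we may assume $\epsilon>0$. Consider

$$E(t,\zeta)=\sum_{v\in\Lambda_\zeta}p(A_tv).$$

This function is even and $\pi/3$-periodic in $\zeta$. Under $A_t$,

$$X\mapsto X(\cosh t-\sinh t\cos2\varphi),\qquad Y\mapsto X(\cosh t\cos2\varphi-\sinh t).\tag{21}$$

On each shell of $\Lambda_\zeta$, angular harmonics of orders 2 and 4 sum to zero. Define

$$a(\beta)={\sum}'(\beta X^2-2X)e^{-\beta X},\qquad c(\beta)={\sum}'X^3\cos(6\varphi)\,e^{-\beta X}.$$

Every non-zero lattice point has $X\ge X_1=2\pi/\sqrt3>2$, so $a(\beta)>0$ for $\beta\ge1$. By (4), the ratio in (5) is $r=a(1)^{-1}\int a\,d\omega$. Expanding (21) gives

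$$\partial_tE(t,\zeta)=\tfrac12a(1)\,(t-r\epsilon)+O(t^2+|\lambda t|).\tag{22}$$

The second derivative is $\frac12a(1)+O(|t|+|\lambda|)$. Hence $E(t,0)$ has a unique critical point $t_*$ near zero, and it satisfies (5).

The orientation first enters through $\cos^32\varphi=\frac14(\cos6\varphi+3\cos2\varphi)$. This occurs at order $t^3$ in the isotropic part of $p$, and at order $\epsilon t^2$ in the anisotropic part. Collecting these terms gives

$$E(t_*,\zeta)={\rm const}+\frac{c(1)t_*^3-3W\epsilon t_*^2}{24}\cos6\zeta+O(|\lambda|\epsilon^3),$$

$$W={\sum}'X^3w''\cos6\varphi=\int\beta^2c(\beta)\,d\omega .$$

The remainder is even and $\pi/3$-periodic, and its first two derivatives in $\zeta$ obey the same bound. Therefore

$$E(t_*,\zeta)-E(t_*,0)=2\big[\Gamma+O(\lambda)\big]\epsilon^3\sin^23\zeta,\qquad\Gamma=\frac{r^2}{24}\big[3W-rc(1)\big].\tag{23}$$

The two terms in $\Gamma$ compete, so its sign must be checked. The shell $X=nX_1$ has at most $6n$ points and is empty for $n=2$. Also $X_1/(X_1-2)<2.23$ and $e^{-X_1}<1/37$. For $\beta\ge1$, the shells beyond the first therefore change $a(\beta)$ and $c(\beta)$ by a relative amount of at most

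$$\sum_{n\ge3}n^4\,37^{-(n-1)}<0.07 .$$

All terms of $a$ are positive, so

$$\frac{a(\beta)}{a(1)}\le1.07\,[1+2.23(\beta-1)]\,e^{-(\beta-1)X_1},\qquad\frac{c(\beta)}{c(1)}\ge\frac{0.93}{1.07}\,e^{-(\beta-1)X_1}.$$

Since $1+2.23(\beta-1)\le1.115\beta^2$, we obtain $a(\beta)/a(1)\le1.4\,\beta^2c(\beta)/c(1)$. Integrating against $\omega$ gives $rc(1)\le1.4W$, and hence

$$\Gamma\ge r^2W/15 .$$

The bounds on $\omega$ show that $r$, $W$ and $\Gamma$ lie between positive constants independent of $\ell$. Thus $\zeta=0$ is the preferred orientation.

### 5.3 Tilted dipoles: arbitrary vortex configurations

Put $R=p\circ A_{t_*}-G$. By (4) and (5), $\|R\|\le C|\lambda|$.

The stress $S_R(0)$ vanishes. The function $G$ contributes nothing, by sixfold symmetry. For diagonal $Z$ the remaining stress is proportional to $\partial_tE(t_*,0)=0$. For off-diagonal $Z$ it vanishes by the reflection $q_2\mapsto-q_2$.

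Up to terms of order $\epsilon^2$, the function $R$ contains only angular harmonics of orders 0 and 2. To that accuracy $\nabla R(v)\cdot Zv$ contains only orders 0, 2 and 4, so its lattice sum is independent of $\zeta$. Hence $\partial_\zeta S_R=O(\epsilon^2)$, and by periodicity

$$|S_R(\zeta)|\le C\epsilon^2|\sin3\zeta|.\tag{24}$$

Now let $\psi$ be any periodic state, and let $\psi'$ be given by (P3) with $A=A_{t_*}$. Then $\mathcal E(\psi)=\int(G+R)\,d\mu_{\psi'}$. Let $\Delta$ and $\zeta_x$ refer to $\psi'$, and put $\Theta^2=\langle\sin^23\zeta_x\rangle$. Apply Proposition 4 with $E_*=E_R(0)$. For small $\lambda$, (23) and (24) give

$$\mathcal E(\psi)-E(t_*,0)\ge(1-C|\lambda|)\Delta+\tfrac32\Gamma\epsilon^3\Theta^2-C\epsilon^2\Theta\,\Delta^{1/2}.$$

The last term has magnitude at most $\frac14\Delta+C\epsilon^4\Theta^2$. In other words, relaxing the stress of a misaligned region gains an energy of order $\epsilon^4$, whereas the misalignment costs an energy of order $\epsilon^3$. For a sufficiently small absolute constant $\lambda_0$ we conclude that

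$$\mathcal E(\psi)-E(t_*,0)\ \ge\ \tfrac12\Delta+\Gamma\epsilon^3\langle\sin^23\zeta_x\rangle\ \ge\ 0 .\tag{25}$$

The Bravais states of $A_{t_*}\Lambda_0$ have energy $E(t_*,0)$. Conversely, suppose that $\psi$ has this energy. Then $\Delta=0$, so $\psi'\in\mathcal M$, and $\Theta=0$, so its lattice is $\Lambda_0$. By (P3) and (P2), $\psi$ is a Bravais state of $A_{t_*}\Lambda_0$. This completes the proof of the theorem. ∎

### 5.4 Comparison with the variational phase diagram

Some restriction on $\lambda$ is necessary. For the rectangular lattice $b\mathbb Z\times b^{-1}\mathbb Z$, a Riemann sum gives

$$\lim_{b\to0}b\,\mathcal E=\int_{\mathbb R}p(q_1,0)\,dq_1=1-\lambda\cos^2\alpha\int_{\mathbb R}Xw(X)\,dq_1 .\tag{26}$$

The last integral is bounded below uniformly in $\ell$. The energy is therefore unbounded below once $\lambda\cos^2\alpha$ exceeds an absolute constant. For $C_{\rm dd}>0$ and fixed $\alpha<\pi/2$, our condition on $\lambda$ is thus optimal up to a constant factor.

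For $\alpha=0$, (26) changes sign at $\varepsilon_{\rm dd}^{-1}=-2+3\sqrt2\,\ell$ to leading order in $\ell$. This is $-1.894$ for $\ell=1/40$ and $-1.947$ for $\ell=1/80$, close to the collapse boundaries $-1.895$ and $-1.946$ of [4]. Part (a) shows that, for $C_{\rm dd}>0$, every non-triangular ground state lies within $O(\ell)$ of $\varepsilon_{\rm dd}^{-1}=-2$. This includes phases with many vortices per cell, such as the bubble crystals of [2].

For tilted dipoles, the independence of orientation reported in [4] is a property of the two trial lattices used there, since $Y$ sums to zero on every shell of a triangular or square lattice. At $t=0$, (22) is exact for any $\lambda$, so the equilateral lattice is never stationary when $\epsilon\ne0$. Once it is allowed to distort, (23) lifts the degeneracy. The two parameter values compared in [4], $\varepsilon_{\rm dd}^{-1}=0.9$ and $0.95$ at $\alpha=\pi/2$, have $g_{\rm eff}<0$. There (26) shows that the physical energy, which is proportional to $g_{\rm eff}\mathcal E$, has no minimum in the uniform system.

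## 6. Summary and Outlook

### 6.1 Summary

For $|\lambda|\le\lambda_0$, the LLL ground state of a quantum ferrofluid is a single Bravais lattice, whatever the tilt of the dipoles or the thickness of the layer. No periodic arrangement of defects, grains or density modulations has an equal or lower energy. For perpendicular dipoles the lattice is triangular, and this remains true throughout $0\le\varepsilon_{\rm dd}\le1$ with $g>0$.

For tilted dipoles with $C_{\rm dd}>0$, the shortest lattice vector points along the in-plane polarisation. The second basis vector is $\frac12+\frac{\sqrt3}2ie^{t_*}$ times the first. As $\ell\to0$, the first three shells give $r\approx0.68$ and $\Gamma\approx0.21$ for the coefficients of the distortion and the locking energy. The selected direction agrees with that of the vortex stripes observed outside the LLL regime [1].

### 6.2 Outlook

The proof relies on (G1) and (G2), which come from recent preprints and rest on the computer-assisted construction of [10]. The constant $\lambda_0$ is obtained by compactness, and we have not determined its value. An explicit value would be needed to apply part (b) to a particular experiment.

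The theorem also leaves open the strip $|\lambda|>\lambda_0$, outside the explicit range in part (a). The square, stripe and bubble phases are expected there, and their global optimality remains unproved. In a trap, the weak $\epsilon^3$ locking will compete with the influence of the cloud boundary, and (25) may offer a starting point for extending the analysis of [11] to dipolar gases.
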